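\documentclass[prl,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Collective Excitations of a Layered Bose Gas at Arbitrary Tunneling:\\
From the Quantum Anomaly to the Lee-Huang-Yang Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the leading quantum correction to the transverse breathing mode of a
Bose gas in a one-dimensional optical lattice, for any tunneling and any
strength of the mean field, without the local density approximation. It is the
two-dimensional (2D) anomaly minus a dynamic susceptibility of the tunneling
energy, and it includes a damping rate that vanishes below a threshold. In the
Thomas-Fermi regime we obtain algebraic formulas for the monopole and quadrupole
modes across the whole 3D-2D crossover. There the known quasi-2D breathing shift
is a strict upper bound, and the known shift of the axial mode changes sign once
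the quantum correction to the axial stiffness is included.
\end{abstract}
\maketitle

Quantum fluctuations act differently on a Bose gas in three and in two
dimensions. In 3D they add the Lee-Huang-Yang (LHY) term to the energy. In 2D
they make the coupling constant run, and so break the scaling symmetry of the
classical field \cite{PR,Olshanii}. A one-dimensional optical lattice connects
the two cases, because it cuts a condensate into layers coupled by an adjustable
tunneling energy $t$.

The transverse breathing mode is a natural probe of this crossover, since
mean-field theory pins its frequency $\Omega$ at twice the radial trap frequency
$\omega$ \cite{PR,Kramer}. The relative shift $\delta=\Omega/2\omega-1$ is known
at the two ends. Pitaevskii and Stringari found the LHY shift in 3D \cite{PS}.
Olshanii, Perrin and Lorent found $\delta=g/16\pi$ for one Thomas-Fermi (TF)
layer with dimensionless coupling $g$ \cite{Olshanii}, and Hu and Liang obtained
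this value for a lattice in the limit $t\ll\mu$, where $\mu$ is the chemical
potential \cite{HL}. Later work related the single-layer shift to the contact
\cite{Hofmann,TR} and added the mean-field effect of the layer thickness
\cite{Merloti}. Between the two ends, the equation of state is known for the
lattice \cite{Zhou,Ye} and for a slab \cite{Ilg}. The closest frequency
calculation is that of Orso, Menotti and Stringari for an array of tubes
\cite{Orso}, which uses the local density approximation (LDA) and the bare
effective mass.

In this Letter, we remove the weak-tunneling and TF assumptions of
Ref.~\cite{HL}. With $\hbar=m=1$, the lowest band is described by $H=T+V+U+K$,
where
\begin{equation}
T=\sum_j\frac{p_j^2}{2},\qquad V=\sum_j\frac{\omega^2r_j^2}{2},\qquad
U=\sum_{i<j}\delta_{l_il_j}v(r_{ij}),\qquad K=\sum_j\epsilon(k_j).
\end{equation}
Here ${\bf r}_j$ and ${\bf p}_j$ are in-plane variables, $l_j$ is the layer
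index, and $\epsilon(k)=2t(1-\cos k)$ is the band energy. The operator $K$
commutes with $V$ and with the dilation generator
$D=\frac12\sum_j({\bf r}_j\cdot{\bf p}_j+{\bf p}_j\cdot{\bf r}_j)$. Hence
$\dot V=\omega^2D$, and a second derivative gives, as in
Refs.~\cite{PR,HL,Hofmann},
\begin{equation}\label{EOM}
\ddot V+4\omega^2V=2\omega^2(H-K+A),\qquad
A=-\tfrac12\sum_{i<j}\delta_{l_il_j}\,(rv'+2v)_{r=r_{ij}} .
\end{equation}
Only the anomaly $A$ and the tunneling energy $K$ can therefore move the mode.
We use this to show that, with $N$ atoms per layer:
(i) one formula, Eq.~(\ref{Main}), gives the shift and the damping for every $t$
and every $gN$;
(ii) the first tunneling correction is negative and linear in $t$;
(iii) for $gN\ll1$ tunneling multiplies the anomaly by $(1-4t/\omega)^{-1/2}$;
(iv) in the 3D trap of Ref.~\cite{HL} the shift is $(g/16\pi)\Phi(2t/\mu_0)$,
where $\mu_0$ is the central chemical potential and $\Phi$ is algebraic and
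strictly decreasing.

In what follows the temperature is zero and $v$ has negligible range, so that it
enters only through its 2D scattering length $a$. The coupling at a typical
momentum $\kappa$ is $g=-2\pi/\ln(\kappa a)$, whence $a\partial_ag=g^2/2\pi$. For
wells of Gaussian width $\sigma$ one has $g\simeq\sqrt{8\pi}\,a_{3D}/\sigma$
\cite{Petrov}. (Reference~\cite{HL} denotes $\sigma$ by $a_{2D}$.) We work to
first order in the Bogoliubov expansion, $g\to0$ at fixed $G=gN$ and $t/\omega$.
Our results are coefficients of this expansion, and we do not claim rigorous
error bounds for the many-body problem. We first treat a long periodic stack of
identical layers, and add the axial trap afterwards.

We begin with the ground-state response functions
$\chi_{XY}(z)=i\int_0^\infty d\tau\,e^{iz\tau}\langle[X(\tau),Y]\rangle$. Put
$B=K-A$ and $\Delta=4\omega^2-z^2$. For $Y=V$ or $B$, which commute with $V$,
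Eq.~(\ref{EOM}) gives
$\Delta\chi_{VY}=i\omega^2\langle[D,Y]\rangle-2\omega^2\chi_{BY}$. Since
$i[D,V]=2V$, and $\chi_{BV}=\chi_{VB}$ by time reversal, we have the exact
relation
\begin{equation}\label{Exact}
\chi_{VV}(z)=\frac{2\omega^2\langle V\rangle}{\Delta}
-\frac{4\omega^4S(z)}{\Delta^2},\qquad
S(z)=-\frac i2\langle[D,A]\rangle-\chi_{BB}(z).
\end{equation}
To evaluate the commutator, replace $v(r)$ by $e^{2\eta}v(e^\eta r)$, which
changes $a$ into $ae^{-\eta}$. Then $\partial_\eta U=-2A$ and
$\partial_\eta^2U=-4A-2i[D,A]$. Perturbation theory for the ground-state energy
$E$ gives $\partial_\eta E=-2\langle A\rangle$ and
$\partial_\eta^2E=\langle\partial_\eta^2U\rangle-4\chi_{AA}(0)$. Therefore
\begin{equation}\label{S}
S(z)=\tfrac12a\partial_aE-\chi_{KK}(z)+\tfrac14(a\partial_a)^2E
+[\chi_{AA}(0)-\chi_{AA}(z)]+2\chi_{AK}(z).
\end{equation}

We now count orders, with extensive quantities taken per layer. The
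Gross-Pitaevskii energies $T_0$, $V_0$, $U_0$ are of order $1/g$. Because
$g\partial_gE\simeq U_0$, the first term of Eq.~(\ref{S}) is $gU_0/4\pi=O(1)$,
and the third is $O(g)$. At low energy $A$ acts as
$\frac12a\partial_aH=(g/4\pi)U$, so the bracket is $O(g^2/g)=O(g)$. The
condensate has $k=0$, where $\epsilon$ vanishes, so $K$ is purely quadratic in
the fluctuating field. Thus $\chi_{KK}=O(1)$ and $\chi_{AK}=O(g)$. As in the
memory-function method \cite{GW}, define the self-energy by
$\chi_{VV}=2\omega^2\langle V\rangle/(\Delta+\Pi)$. Equation~(\ref{Exact}) gives
$\Pi=2\omega^2S/V_0$ at first order in $g$, and the pole lies at
$\Omega^2=4\omega^2+\Pi(2\omega+i0)$.

It remains to compute $\chi_{KK}$. Let $\psi(r)>0$ be the condensate of one
layer, with $\int\psi^2=N$, and let
\[
L_-=-\tfrac12\nabla^2+\tfrac12\omega^2r^2+g\psi^2-\mu,\qquad L_+=L_-+2g\psi^2 .
\]
The real Bogoliubov modes at quasimomentum $k$ obey
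\begin{equation}\label{BdG}
(L_-+\epsilon)p_\alpha=\omega_\alpha\xi_\alpha,\qquad
(L_++\epsilon)\xi_\alpha=\omega_\alpha p_\alpha,\qquad
\textstyle\int\xi_\alpha p_\beta=\delta_{\alpha\beta}.
\end{equation}
For each standing wave along the stack the fluctuating field is
$\frac12\sum_\alpha[(\xi_\alpha+p_\alpha)b_\alpha+(\xi_\alpha-p_\alpha)b_\alpha^\dagger]$.
The part of $K$ that creates quasiparticles is then
$-\frac\epsilon2\sum_{\alpha\beta}M_{\alpha\beta}b_\alpha^\dagger b_\beta^\dagger$,
with
\begin{equation}\label{M}
M_{\alpha\beta}=\frac12\int(p_\alpha p_\beta-\xi_\alpha\xi_\beta)
=\frac{g\int\psi^2(p_\alpha\xi_\beta+p_\beta\xi_\alpha)}{\omega_\alpha+\omega_\beta}.
\end{equation}
The second form follows from Eq.~(\ref{BdG}). Summing over pair states, and
writing $\langle\cdot\rangle_k$ for the Brillouin-zone average, we obtain our
first main result,
\begin{equation}\label{Main}
\boxed{\;\delta=\frac{g}{16\pi}\frac{U_0}{V_0}-\frac{\chi_{KK}(2\omega)}{4V_0},\qquad
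\chi_{KK}(2\omega)=\Big\langle\epsilon^2\sum_{\alpha\beta}
\frac{M_{\alpha\beta}^2\,(\omega_\alpha+\omega_\beta)}
{(\omega_\alpha+\omega_\beta)^2-(2\omega+i0)^2}\Big\rangle_k .\;}
\end{equation}
The first term is the contact result for an isolated layer \cite{Hofmann,TR}.
The second contains the entire effect of tunneling.

To see which pairs can be resonant, note that $M_{\alpha\beta}$ connects only
modes of equal angular momentum $|m|$. Also, every frequency increases with
$\epsilon$, since $d\omega_\alpha/d\epsilon=\frac12\int(p_\alpha^2+\xi_\alpha^2)$.
It is therefore enough to order the spectrum at $\epsilon=0$. There the
symmetries supply the dipole mode at $\omega$ and the breathing mode at $2\omega$
\cite{PR,Takahashi}:
\begin{equation}\label{Modes}
p_d=\sqrt{\frac{2\omega}{N}}\,r_1\psi,\quad
\xi_d=-\sqrt{\frac{2}{N\omega}}\,\partial_1\psi;\qquad
p_b=\frac{(\omega^2r^2-\mu)\psi}{\sqrt{2\omega V_0}},\quad
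\xi_b=-\frac{\omega\,\partial_r(r\psi)}{\sqrt{2\omega V_0}} .
\end{equation}
For $|m|\ge1$ the inverses of $L_\pm$ have positive kernels that decrease with
$|m|$. By the Perron-Frobenius theorem the nodeless dipole mode is the lowest,
and all others lie above $\omega$.

For $m=0$, take a radial function $w=\varphi'$. Fix the constant in $\varphi$ so
that $X=L_+^{-1}(\psi\varphi)$ is orthogonal to $\psi$, and set
${\cal G}w=-2(r\psi^2)^{-1}\int_0^r\psi X\,r'dr'$. The operator ${\cal G}$ is
symmetric with weight $\psi^2$, and Eq.~(\ref{BdG}) with $p=\psi\varphi$ reads
$w=\omega_\alpha^2{\cal G}w$. Suppose $w\ge0$. Then $\varphi$ changes sign at most
once, from negative to positive. Since $L_+$ is a positive operator, each nodal
domain of $X$ contains a point where $\varphi$ has the sign of $X$. So $X$ has the
same sign pattern, and its orthogonality to $\psi$ gives ${\cal G}w>0$. The
breathing mode has $w\propto r>0$, and is therefore the lowest nonzero $m=0$
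mode.

Consequently, for $\epsilon>0$ every pair in Eq.~(\ref{Main}) lies above
$2\omega$, except two quanta of the axial phonon branch $\omega_0(k)$. The shift
is real if $\omega_0(\pi)<\omega$. If $\omega_0(\pi)>\omega$, the amplitude
decays at the rate
\begin{equation}\label{Gamma}
\Gamma=-{\rm Im}\,\Omega=
\frac{\omega\,\epsilon^2M_{00}^2}{8V_0\,|d\omega_0/dk|}\bigg|_{\omega_0(k)=\omega}.
\end{equation}
This rate is positive by Eq.~(\ref{M}), because $p_0$ and $\xi_0$ have no nodes.
The process is the spontaneous form of the parametric decay that Kagan and
Maksimov proposed for a cylinder \cite{KM}. The finite bandwidth gives it a
threshold, in whose immediate vicinity the expansion in $g$ fails.

Three limits of Eq.~(\ref{Main}) can be evaluated in closed form. The first is
$t\to0$ at any $G$, taken after $g\to0$. The phonon then has
$\omega_0^2\simeq2\epsilon N\partial\mu/\partial N$,
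$p_0\simeq(\omega_0/\epsilon N)^{1/2}\psi$ and $\xi_0=O(\epsilon^{1/4})$. Pairs
with a nonvanishing denominator contribute $O(\epsilon^{3/2})$. By the ordering
just established, the only other pairs are dipole-dipole and phonon-breathing.
Using Eq.~(\ref{Modes}), the virial relation $T_0=V_0-U_0$ and
$\mu N=2V_0+U_0$, we find
\[
M_{dd}=\frac{U_0}{N\omega},\qquad
\omega_d-\omega\simeq\frac{\epsilon(2V_0-U_0)}{N\omega},\qquad
M_{0b}^2\simeq\frac{\omega_0U_0^2}{8\epsilon N\omega V_0}.
\]
Each of the two dipole terms equals $\epsilon^2M_{dd}^2/[4(\omega_d-\omega)]$,
and each of the two mixed terms equals $\epsilon^2M_{0b}^2/2\omega_0$. With
$\langle\epsilon\rangle_k=2t$ and $u=U_0/V_0\in(0,1)$, this gives
\begin{equation}\label{Weak}
\delta=\frac{gu}{16\pi}-\frac{t}{16N\omega}\,\frac{u^2(6-u)}{2-u}+O(t^{3/2}).
\end{equation}
The linear term comes from resonant denominators and is absent in the LDA.

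The second limit is $G\ll1$ at any $t$. Now $V_0=N\omega/2$ and $u=G/2\pi$, and
$p_\alpha\simeq\xi_\alpha$ are oscillator states. The contact interaction takes a
condensate pair only to the radial levels $j=0,1,\dots$ of the relative motion,
each with amplitude $\omega/2\pi$. Thus $\omega_\alpha+\omega_\beta=2\omega(j+e)$
with $e=\epsilon/\omega$, and level $j$ carries
$\sum M_{\alpha\beta}^2=(G/2\pi)^2/(j+e)^2$. The sum telescopes:
\[
\chi_{KK}(2\omega)=\frac{G^2\omega}{8\pi^2}\Big\langle\sum_{j\ge0}
\frac{e^2}{(j+e-1)(j+e)(j+e+1)}\Big\rangle_k
=\frac{G^2\omega}{16\pi^2}\Big\langle\frac{e}{e-1}\Big\rangle_k .
\]
We conclude that
\begin{equation}\label{Few}
\delta=\frac{g^2N}{32\pi^2}\Big\langle\frac{\omega}{\omega-\epsilon+i0}\Big\rangle_k
=\frac{g^2N}{32\pi^2}\times
\begin{cases}(1-4t/\omega)^{-1/2},&4t<\omega,\\[2pt]
-i\,(4t/\omega-1)^{-1/2},&4t>\omega.\end{cases}
\end{equation}
Tunneling first enhances the anomaly and then converts it entirely into damping.
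(Equation~(\ref{Weak}) takes over when $t\ll G\omega$.)

This result has a check that uses neither Eq.~(\ref{Exact}) nor Bogoliubov
theory. For two atoms on a ring of $L$ layers, relative level $j$ has the
second-order energy
$(g\omega/2\pi L)^2\sum'_{k,j'}[2\omega(j-j')-2\epsilon]^{-1}$, and the
first-order energy does not depend on $j$. The difference between $j=1$ and $j=0$
telescopes to $(g^2\omega^2/8\pi^2L)\langle(\omega-\epsilon)^{-1}\rangle_k$. This
is $2\omega\delta$ from the first form of Eq.~(\ref{Few}), with $N=2/L$.

The third limit is the TF regime, $\mu_0\gg\omega$ and $t\mu_0\gg\omega^2$, at
any value of $x=2t/\mu_0$. The sum in Eq.~(\ref{Main}) is now dominated by pair
energies far above $\omega$, and the modes are local plane waves. At local
chemical potential $\mu$ they have energy $E(y)=\sqrt{y(y+2\mu)}$, with
$y=q^2/2+\epsilon$, and $M=\mu/E$. Hence $S=\int d^2r\,W(\mu)$, where
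\begin{equation}\label{W}
W=\frac{\mu^2}{8\pi}-\Big\langle\epsilon^2\int_\epsilon^\infty\frac{dy}{2\pi}
\frac{\mu^2}{2E^3}\Big\rangle_k
=\frac{\mu^2}{8\pi}-\frac1{4\pi}\Big\langle\epsilon^2
\Big[\frac{\epsilon+\mu}{E(\epsilon)}-1\Big]\Big\rangle_k .
\end{equation}
This vanishes at $\mu=0$ and satisfies $\partial_\mu W=(\mu/4\pi)h(2t/\mu)$, with
\begin{equation}\label{h}
h(x)=1-\Big\langle\Big[\frac{x\sin^2(k/2)}{1+x\sin^2(k/2)}\Big]^{3/2}\Big\rangle_k
=\frac2\pi\Big[{\rm arccot}\sqrt x+\frac{\sqrt x}{1+x}\Big],\qquad
h'(x)=-\frac{2\sqrt x}{\pi(1+x)^2}.
\end{equation}
The average is elementary in the variable $\cos(k/2)$. In a TF layer
$V_0=U_0=\int d^2r\,\mu^2/2g$ and $d^2r\propto d\mu$. Integrating by parts, we get
$\delta=(g/16\pi)\Phi_0(x)$ for the uniform stack, where
\begin{equation}\label{Phi0}
\Phi_0(x)=6\int_0^1\!dy\,y(1-y)\,h(x/y)
=\frac2\pi\Big[(1+9x^2+10x^3)\,{\rm arccot}\sqrt x
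+\sqrt x\Big(1-\frac{17x}{3}-10x^2\Big)\Big].
\end{equation}

We next add an axial harmonic trap, and allow three different trap frequencies.
In the TF regime this calls for superfluid hydrodynamics \cite{Kramer,PS}, with
two inputs accurate to first order in $g$. One is the pressure
$P(\mu)=\mu^2/2g-{\cal E}(\mu,t)$, where ${\cal E}$ is the Bogoliubov zero-point
energy per unit area of a layer \cite{Zhou}. Its third derivative needs no
counterterm:
\[
\partial_\mu^3{\cal E}=\Big\langle\int_\epsilon^\infty\frac{dy}{4\pi}
\frac{3\sqrt y}{(y+2\mu)^{5/2}}\Big\rangle_k=\frac{h(2t/\mu)}{4\pi\mu}.
\]
It follows that $(\mu\partial_\mu-1)(\mu\partial_\mu-2){\cal E}=W$, since both
sides have the same derivative and vanish at $\mu=0$.

The other input is the axial stiffness, which Refs.~\cite{HL,Orso} take at its
mean-field value. We obtain it from a phase twist, as in Ref.~\cite{Rey}. If the
condensate has quasimomentum $k_0$, the even part of
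$\epsilon(k_0+k)-\epsilon(k_0)$ is $\epsilon(k)\cos k_0$, and the odd part
cancels from the zero-point sum. So $t$ is replaced by $t\cos k_0$ in ${\cal E}$,
and the stiffness $2tn$ at areal density $n=P'$ becomes $2tn(1-f)$, with
\begin{equation}\label{f}
f=\frac{\partial_t{\cal E}}{2n}=\frac{g}{4\pi}\,\phi\Big(\frac{2t}{\mu}\Big),\qquad
\phi=\frac1\mu\big\langle(1-\cos k)[\mu+\epsilon-E(\epsilon)]\big\rangle_k .
\end{equation}
The function $\phi$ falls from $\phi(0)=1$ to $\phi(\infty)=0$. The second term
of Eq.~(\ref{W}) is $t^2\partial_t^2{\cal E}$, so that
\begin{equation}\label{Link}
8\pi W/\mu^2=1+2(2t/\mu)^2\phi'(2t/\mu).
\end{equation}

Let $\omega_1=\omega_x$, $\omega_2=\omega_y$ and $\omega_3=\omega_z/\sqrt{m^*}$,
where $m^*=1/2td^2$ and $d$ is the lattice period. Rescale the coordinates so
that $\mu=\mu_0-|{\bf X}|^2/2$. The squared hydrodynamic frequencies are the
stationary values of
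\begin{equation}\label{Ray}
\Omega^2=\frac{\int d^3X\,P'\sum_i\omega_i^2(1-f\delta_{i3})(\partial_i\zeta)^2}
{\int d^3X\,P''\zeta^2},
\end{equation}
where $\zeta$ is the fluctuation of the chemical potential. At $g=0$ the modes of
interest have the form $\zeta=\sum_ib_iX_i^2-c$. Away from accidental level
crossings, restricting Eq.~(\ref{Ray}) to this family is therefore exact at first
order. Put ${\cal P}(\mu_0)=\int d^3X\,P$. Integration by parts gives
$\int P'X_i^2={\cal P}$, $\int P''X_i^2={\cal P}'$ and
$\int P''X_i^2X_j^2=(1+2\delta_{ij}){\cal P}$. Eliminating $c$, we get
\[
\Omega^2=\frac{4\sum_i\bar\omega_i^2b_i^2}
{2\sum_ib_i^2-\frac{2\gamma}{3\gamma+2}\big(\sum_ib_i\big)^2},\qquad
\frac{3\gamma+2}{5\gamma+2}\equiv\frac{{\cal P}{\cal P}''}{{\cal P}'^2}.
\]
Here $\bar\omega_{1,2}=\omega_{1,2}$ and
$\bar\omega_3^2=\omega_3^2(1-\int nfX_3^2/\int nX_3^2)$.

At zeroth order ${\cal P}\propto\mu_0^{7/2}$ and $\gamma=1$. With
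$\theta=\mu_0\partial_{\mu_0}$, the first-order change of the second equation is
$\gamma-1=-(\theta-\frac52)(\theta-\frac72)\delta{\cal P}/{\cal P}$, where
$\delta{\cal P}=-\int d^3X\,{\cal E}$. Under the integral $\theta$ acts as
$\frac32+\mu\partial_\mu$, so $\gamma-1=\int d^3X\,W/{\cal P}$. This gives our
second main result. Through first order in $g$, the three values of $\Omega^2$
are the eigenvalues of
\begin{equation}\label{Matrix}
\boxed{\;2\bar\omega_i^2\delta_{ij}+\gamma\,\bar\omega_i\bar\omega_j,\qquad
\gamma=1+\frac{g}{4\pi}\Phi(x),\qquad
\bar\omega_3^2=\omega_3^2\Big[1-\frac{g}{4\pi}\Psi(x)\Big].\;}
\end{equation}
This is the familiar matrix of a polytropic gas \cite{Heiselberg}, with an
effective index and a softened axial trap. In the same way, $\zeta=X_iX_j$ gives
the scissors modes $\Omega^2=\bar\omega_i^2+\bar\omega_j^2$, and $\zeta=X_3$ gives
the axial dipole mode $\Omega_D^2=\omega_3^2[1-(g/4\pi)\Psi_D(x)]$. With
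$y=\mu/\mu_0$ and $d^3X\propto\sqrt{1-y}\,dy$, the three functions are
\begin{equation}\label{Ints}
\Phi=\frac{35}{4}\!\int_0^1\!dy\,y(1-y)^{\frac32}h\Big(\frac xy\Big),\quad
\Psi=\frac{35}{4}\!\int_0^1\!dy\,y(1-y)^{\frac32}\phi\Big(\frac xy\Big),\quad
\Psi_D=\frac{15}{4}\!\int_0^1\!dy\,y(1-y)^{\frac12}\phi\Big(\frac xy\Big).
\end{equation}

All three are algebraic. One more integration by parts, using Eq.~(\ref{h}),
gives
\[
\Phi=\frac{2x^{3/2}}{\pi}\int_0^1dy\,\sqrt{\frac{1-y}{y}}\;
\frac{(1-y)^2(1+5y/2)}{(y+x)^2}.
\]
Partial fractions reduce this to beta integrals, to
$\int_0^1dy\sqrt{(1-y)/y}\,(y+x)^{-1}=\pi(\sqrt{1+1/x}-1)$, and to its
$x$ derivative. Next, averaging Eq.~(\ref{Link}) over the cloud gives
$\Phi=1+\frac72x^2\Psi_D'$. Differentiating $\mu_0^{7/2}\Psi$ with respect to
$\mu_0$ gives $x\Psi'=\frac72(\Psi-\Psi_D)$. Since $\Psi_D$ and $\Psi$ vanish at
infinity, we find
\begin{align}
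\Phi&=(1+x)^{3/2}\Big(1-\frac{3x}2+15x^2\Big)
-x^{3/2}\Big(\frac{35}8+21x+15x^2\Big),\label{Phi}\\
\Psi_D&=\frac27\Big[\frac1x+(1+x)^{5/2}\Big(6-\frac1x\Big)
-\sqrt x\Big(\frac{35}4+14x+6x^2\Big)\Big],\\
\Psi&=\frac29\Big[\frac1x+(1+x)^{7/2}\Big(8-\frac1x\Big)
-\sqrt x\Big(\frac{105}8+\frac{63x}2+27x^2+8x^3\Big)\Big].
\end{align}
Each tends to 1 as $x\to0$.

For an elongated trap, $\omega_1=\omega_2=\omega$ and
$\lambda=\omega_3/\omega\ll1$, Eq.~(\ref{Matrix}) gives
\begin{equation}\label{Cigar}
\delta=\frac{g}{16\pi}\,\Phi\Big(\frac{2t}{\mu_0}\Big)+\frac{\lambda^2}{16}.
\end{equation}
At $x=0$ the first term is the result $a_{3D}/(4\sqrt{2\pi}\sigma)$ of Hu and
Liang. By Eqs.~(\ref{h}) and (\ref{Ints}), $\Phi$ is positive and strictly
decreasing, so their value is a strict upper bound throughout the TF regime. For
large $x$, $\Phi\simeq105/(128\sqrt x)$. Inserting the continuum values
$g=4\pi a_{3D}/d$, $m^*=1$ and $\mu_0=4\pi a_{3D}n_{3D}$, with $n_{3D}$ the central
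density, turns the first term into $(105\sqrt\pi/256)\sqrt{n_{3D}a_{3D}^3}$. This
is the shift of Ref.~\cite{PS} for a cigar. The LHY shift is thus what remains of
the 2D anomaly after its near cancellation by $\chi_{KK}$.

For a disk, $\lambda\gg1$, the axial mode has $\Omega^2=(2+\gamma)\bar\omega_3^2$,
so
\begin{equation}\label{Disk}
\frac{\Omega}{\sqrt3\,\omega_3}-1=\frac{g}{24\pi}\,[\Phi(x)-3\Psi(x)].
\end{equation}
At large $x$ the term $\Psi=O(1/x)$ is negligible, and we recover the 3D value
$(35\sqrt\pi/128)\sqrt{n_{3D}a_{3D}^3}$ \cite{PS}. At small $x$ the shift is
$-g/12\pi$, whereas Ref.~\cite{HL} gives $+(g/24\pi)m^*/m$. The factor $m^*/m$
cannot occur, because $m^*$ enters Eq.~(\ref{Ray}) only through $\omega_3$. The
change of sign is due to the stiffness. If the measured $\Omega_D$ replaces
$\omega_3$ as the reference, the small-$x$ shift becomes $+g/24\pi$.

As an estimate, take the parameters $a_{3D}=5.31$~nm and $d=297.3$~nm of
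Ref.~\cite{HL}, and let $E_R$ be the recoil energy. At the depth $4E_R$ proposed
there, $t\approx0.086E_R$. For $\mu_0=0.2E_R$ this gives $x\approx0.86$ and
$\Phi\approx0.67$, so tunneling removes a third of the quasi-2D shift. At depth
$16E_R$ one has $t\approx0.0053E_R$ and $g\approx0.53$. For $\mu_0=0.1E_R$ this
gives $\Phi\approx0.94$, and the quantum shift is about $1\%$.

Two other effects matter at this level of accuracy. The first is the admixture of
higher bands. For a well of frequency $\omega_L$ it adds $-\beta\mu^3/g$ to the
energy density, with $\beta\approx0.069/\omega_L$ \cite{Merloti}, and hence adds
$-2\beta\mu^3/g$ to $W$. For a uniform stack this reproduces the shift
$-\frac34\beta\mu_0$ of Ref.~\cite{Merloti}. In Eq.~(\ref{Cigar}) it adds
$-\frac23\beta\mu_0$, which is roughly $-0.2\%$ and $-0.06\%$ in the two examples.
Deep lattices are therefore preferable. We have not included the density
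dependence of $t$ in a real lattice, which affects the axial modes.

The second effect is that layers of different density have different shifts. This
matters when $\lambda^2$ is as small as $g/16\pi$, because the axial overtones of
the breathing mode are then nearly degenerate with it. Measure $r$ and $Z$ in
units of the TF radii, and put $\rho=1-Z^2$. At $\lambda=g=0$ every function
$\zeta=Y(Z)(r^2-\rho/2)$ has frequency $2\omega$. We apply degenerate perturbation
theory to Eq.~(\ref{Ray}) in this space. The norm is
$\int dZ\,d(r^2)\,\zeta^2=\int dZ\,\rho^3Y^2/12$. The axial term adds to
$\Omega^2/\omega^2$ the quotient of
\[
\frac{\lambda^2}{2}\int dZ\,d(r^2)\,(\rho-r^2)(\partial_Z\zeta)^2
=\frac{\lambda^2}{48}\int dZ\,(\rho^4Y'^2+2\rho^3Y^2)
\]
by this norm. The $O(g)$ term is local in $Z$ and is given by Eq.~(\ref{Phi0}).
For any ratio $\lambda^2/g$, the shifts are therefore the eigenvalues of
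\begin{equation}\label{Axial}
-\frac{\lambda^2}{32\rho^3}\,\partial_Z\,\rho^4\,\partial_Z+\frac{\lambda^2}{16}
+\frac{g}{16\pi}\,\Phi_0\Big(\frac x\rho\Big)
\end{equation}
with weight $\rho^3$. At $g=0$ they are $\lambda^2(j^2+7j+2)/32$, $j=0,1,\dots$.

A uniform change of the radial trap excites $Y=1$. The $\rho^3$-weighted mean of
$\Phi_0(x/\rho)$ is $\Phi(x)$, so Eq.~(\ref{Cigar}) is always the centroid of the
excited lines. Their rms spread is $g/16\pi$ times the standard deviation of
$\Phi_0(x/\rho)$ in the same weight, and it vanishes as $x\to0$. A single line is
seen when this spread is small compared with the gap $9\lambda^2/16$ to the next
even overtone.

In conclusion, the leading quantum shift of the breathing mode of a layered Bose
gas is the 2D anomaly minus the response of the tunneling energy at $2\omega$.
This holds from nearly ideal layers to the TF regime, and it fixes the damping as
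well as the frequency. In the TF regime the crossover of the monopole and
quadrupole modes is algebraic, and the results of Refs.~\cite{Olshanii,HL} and
\cite{PS} for the breathing mode are its two end points.

Equation~(\ref{Exact}) also holds in a thermal state. Its evaluation there, and
the order $g^2$ at finite tunneling, remain open.

\end{document}
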